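\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,square]{natbib}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\SC}{\operatorname{SC}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\worst}{\operatorname{worst}}
\newcommand{\E}{\mathbb{E}}

\title{\bf A Short Proof of the Multiwinner Distortion Trichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $n$ agents rank a set of alternatives by distance in an unknown metric space, and that a committee of $k$ alternatives costs each agent her distance to its $q$-th nearest member. Caragiannis, Shah, and Voudouris proved that the best distortion of a voting rule is unbounded for $q\le k/3$, is $\Theta(n)$ for $k/3<q\le k/2$, and is constant for $q>k/2$. We give a short, self-contained proof of this trichotomy. All upper bounds follow from one application of the triangle inequality and the pigeonhole principle, and all lower bounds follow from one construction on a star. The proof also narrows the range for the middle regime from $[(n-1)/2,\,4n+1]$ to $[n-1,\,2n-3]$.
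\end{abstract}

\section{Introduction}

A voting rule learns the order in which agents like the alternatives, but not how much they like them. The \emph{distortion} of a rule, introduced by \citet{PR06}, measures the worst-case loss that this causes. In the \emph{metric} model of \citet{ABEPS18}, costs are distances, and distortion is the approximation ratio for the total cost. With a single winner, the best ratio for a deterministic rule is $3$ \citep{GHS20}.

\citet{CSV22} carried this model over to committees of size $k$, charging each agent her distance to the $q$-th nearest member. They found three regimes, separated by the thresholds $q=k/3$ and $q=k/2$. \citet{KK22} then simplified the regime $q>k/2$ and made the optimal rule efficient. The simplest proof of the whole trichotomy that we know of combines these two papers. It uses two separate lower-bound constructions, a greedy selection of representative agents, and a reduction to single-winner voting. This suggests the following question:
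\begin{quote}
\emph{Is there one elementary argument behind the upper bounds, and one behind the lower bounds?}
\end{quote}

\subsection{Our Contributions}

We answer both parts affirmatively, and prove every bound in Table~\ref{tab:results} without invoking any earlier result. The proof is organized around the number
\[
L=\lfloor k/q\rfloor+1 .
\]
A committee has room for $L-1$ disjoint sets of $q$ alternatives, but not for $L$ of them. The three regimes are $L\ge4$, $L=3$, and $L=2$.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccc}
 & Lower bound & Upper bound (poly time) & Theorems\\ \hline
$q\le k/3$ & $+\infty$ \ (for $n>k/q$) & -- & \ref{thm:unbounded}\\[3pt]
$k/3<q\le k/2$ & $n-1$ & $2n-3$ & \ref{thm:linear-up}, \ref{thm:linear-low}\\[3pt]
$q>k/2$, deterministic & $3$ \ (for even $n$) & $3$ & \ref{thm:const-up}, \ref{thm:const-low}\\[3pt]
$q>k/2$, randomized & $2$ \ (for even $n$) & $3-2/n$ & \ref{thm:const-up}, \ref{thm:const-low}\\ \hline
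\end{tabular}
\caption{The trichotomy. In the first two rows, the lower bounds apply to randomized rules. The bound $2n-3$ is attained by a deterministic rule.}
\label{tab:results}
\end{table}

The main simplification is in the linear upper bound. \citet{CSV22} prove a structural lemma that greedily extracts representative agents from an optimal committee. They then map all agents to representatives and bound distances along paths of five steps. We need no representatives: we apply the pigeonhole principle directly to the two agents picked by the rule and the agent whose cost is being bounded. This takes a few lines and gives the exact distortion of their rule, $2n-3$, in place of the bound $4n+1$.

The lemma used there also handles $q>k/2$. This regime already had a short proof, and we keep its rule and its matching argument, both due to \citet{KK22}. What we remove is the reduction to single-winner voting, along with the lemma that committee costs form a metric.

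For the lower bounds, we replace the two constructions of \citet{CSV22}, and the appeal to single-winner bounds, by one construction whose consistency with the rankings is immediate. Each bound then takes at most four sentences.

\subsection{Related Work}

The trichotomy and the rule \textsc{PolarOpposites} are due to \citet{CSV22}; our comparisons refer to the arXiv version of their paper. Their analysis already contains the inequality in Lemma~\ref{lem:key}(b), and the remark that three disjoint $q$-sets do not fit in a committee when $k<3q$. Our point is that these two facts essentially suffice. Their rule is an ordinal version of the farthest-first traversal of \citet{Gon85}, as noted by \citet{FGP24}, and our use of the pigeonhole principle follows Gonzalez's analysis. \citet{BCFRSS24} adapt the same traversal to ordinal clustering.

Algorithm~\ref{alg:veto} is \textsc{PluralityVeto} \citep{KK22}, written with one token per agent as in \citet{Pet23}. Charging costs along a perfect matching of the agents is the idea behind \citet{GHS20} and the work they build on. The bound $3-2/n$ for random dictatorship is due to \citet{AP17}.

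Our lower bounds keep the strategy of \citet{CSV22}, which is to collapse the part of the space that the rule has served. \citet{PS25} use a small two-metric example of this kind for $q=1$ and $k\ge3$. Placing indifferent agents at a midpoint is the standard device for the single-winner bounds $3$ and $2$ \citep{ABEPS18,AP17}. For $k=2$, $q=1$, and deterministic rules on the line, \citet{FGP24} prove a lower bound of $n-1$ and an upper bound of $n+1$.

\section{Preliminaries}

Let $N=\{1,\dots,n\}$ be a set of $n\ge2$ agents, let $A$ be a finite set of alternatives, and let $1\le q\le k<|A|$. Each agent $i$ reports a strict ranking $\succ_i$ of $A$. A pseudometric $d$ on $N\cup A$ is \emph{consistent} with this profile if $x\succ_i y$ implies $d(i,x)\le d(i,y)$.

For $S\subseteq A$ with $|S|\ge q$, let $\tp_i(S)$ be the set of the $q$ members of $S$ that $i$ ranks highest, and let
\[
c_i(S)=\max_{x\in\tp_i(S)}d(i,x),\qquad T_i=\tp_i(A).
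\]
Thus $c_i(S)$ is the $q$-th smallest distance from $i$ to a member of $S$. It cannot increase when $S$ grows, and $c_i(T_i)\le c_i(S)$ for all $S$. A \emph{committee} is a set $C$ of $k$ alternatives, and its \emph{social cost} is $\SC(C)=\sum_{i\in N}c_i(C)$.

A \emph{rule} maps each profile to a possibly random committee $W$. For given $n$, $k$, and $q$, its \emph{distortion} is the least $\rho\ge1$ such that $\E[\SC(W)]\le\rho\cdot\SC(O)$ for every $A$, every profile, every consistent $d$, and every committee $O$. If there is no such $\rho$, the distortion is \emph{unbounded}.

For a nonempty $R\subseteq N$, take the alternative in $\bigcup_{j\in R}T_j$ that agent $i$ ranks lowest, and let $\worst_i(R)$ be the first $j\in R$ whose $T_j$ contains it. This agent can be found from the rankings in polynomial time. Since $c_i(T_j)=\max_{y\in T_j}d(i,y)$, she maximizes $c_i(T_j)$ over $j\in R$.

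\section{Unbounded Distortion When $q\le k/3$}

We first describe the profile used in all three regimes. Let $n\ge L$. The alternatives form $L$ \emph{blocks} $A_1,\dots,A_L$ of size $q$, and the agents form $L$ nonempty \emph{groups} $N_1,\dots,N_L$. The sets $\{1,2\}$ and, if $L\ge4$, $\{3,4\}$ are called \emph{pairs}. An agent in $N_g$ ranks $A_g$ first. If $\{g,g'\}$ is a pair, she ranks $A_{g'}$ next. The rankings are otherwise arbitrary.

A committee \emph{misses} a block if it does not contain all of it. Since $(L-1)q\le k<Lq$, every committee misses some block, while any $L-1$ blocks fit in a committee.

\begin{lemma}\label{lem:star}
The profile above has the following consistent pseudometrics.
\begin{enumerate}
\item[(a)] For each pair $P$, one in which the optimal social cost is $0$, while missing any block $A_g$ with $g\notin P$ gives positive social cost.
\item[(b)] For each $h\in\{1,\dots,L\}$, one in which the optimal social cost is $|N_h|$, while missing any block $A_g$ with $g\ne h$ gives social cost at least $|N_h|+2|N_g|$.
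\end{enumerate}
\end{lemma}

\begin{proof}
Take a star with $L$ leaves and edges of length $1$, and put $N_g$ and $A_g$ on leaf $g$. For (a), move the occupants of one leaf of $P$ to the other. For (b), move the agents of $N_h$ to the center instead.

An agent at the center is at distance $1$ from all alternatives. An agent on a leaf is at distance $0$ from the alternatives on that leaf, which form a prefix of her ranking, and at distance $2$ from the rest. So both pseudometrics are consistent. An agent at the center always pays $1$. An agent on a leaf pays $0$ if the committee has at least $q$ members on her leaf, and $2$ otherwise. Only $L-1$ leaves carry agents, so one committee can contain a block from each of them; this gives the optimal costs. If $g\notin P$ in (a), or $g\ne h$ in (b), then $A_g$ is the only block on leaf $g$, so missing it costs every agent of $N_g$ exactly $2$.
\end{proof}

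\begin{theorem}\label{thm:unbounded}
If $q\le k/3$ and $n>k/q$, then every rule, randomized or not, has unbounded distortion.
\end{theorem}

\begin{proof}
Here $n\ge L\ge4$, so there are two disjoint pairs. The rule misses some block $A_g$ with positive probability. Apply Lemma~\ref{lem:star}(a) to a pair that does not contain $g$.
\end{proof}

The condition on $n$ is necessary: if $nq\le k$, then a committee containing every $T_i$ is optimal.

\section{Linear Distortion When $k/3<q\le k/2$}

In this regime a committee has room for the favorite alternatives of two agents. We analyze the rule of \citet{CSV22}, given as Algorithm~\ref{alg:polar}.

\begin{algorithm}[ht]
Let $a$ be any agent, and let $b=\worst_a(N\setminus\{a\})$\;
Return any committee $W\supseteq T_a\cup T_b$\;
\caption{\textsc{PolarOpposites}}\label{alg:polar}
\end{algorithm}

For all upper bounds, fix a consistent $d$ and a committee $O$, and write $r_i=c_i(O)$. Say that agents $i$ and $j$ \emph{overlap} if $\tp_i(O)\cap\tp_j(O)\ne\varnothing$. As $O$ cannot contain $L$ disjoint sets of size $q$, \emph{among any $L$ agents, two overlap}. The next lemma holds for all $k$ and $q$.

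\begin{lemma}\label{lem:key}
For all agents $i$ and $j$:
\begin{enumerate}
\item[(a)] $c_i(T_j)\le r_i+c_j(T_i)+r_j$;
\item[(b)] if $i$ and $j$ overlap, then $c_i(T_j)\le r_i+2r_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
All of $T_j$ lies within distance $r_j$ of $j$. So, for every alternative $x$, the triangle inequality gives
\[
c_i(T_j)\le d(i,x)+d(j,x)+r_j .
\]
Take $x\in T_i$ for (a), and $x\in\tp_i(O)\cap\tp_j(O)$ for (b).
\end{proof}

\begin{theorem}\label{thm:linear-up}
If $k/3<q\le k/2$, then \textsc{PolarOpposites} has distortion at most $2n-3$.
\end{theorem}

\begin{proof}
Agents $a$ and $b$ pay at most $r_a$ and $r_b$. We claim that every other agent $i$ pays at most $r_i+2(r_a+r_b)$. If $i$ overlaps $a$ or $b$, this follows from Lemma~\ref{lem:key}(b), since $W\supseteq T_a\cup T_b$. Otherwise $a$ and $b$ overlap, because $L=3$. Then Lemma~\ref{lem:key}(a), the choice of $b$, and Lemma~\ref{lem:key}(b) give, in this order,
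\[
c_i(W)\le c_i(T_a)\le r_i+c_a(T_i)+r_a\le r_i+c_a(T_b)+r_a\le r_i+2(r_a+r_b).
\]
Summing over the agents, $\SC(W)\le\SC(O)+2(n-2)(r_a+r_b)\le(2n-3)\cdot\SC(O)$.
\end{proof}

This analysis is tight. For $n\ge3$, use the profile of Lemma~\ref{lem:star} with $N_2=\{a\}$, $|N_3|=1$, and $|N_1|=n-2$. The rule elects $A_2\cup A_3$ and so misses $A_1$, and part (b) with $h=3$ gives the ratio $2n-3$. Next, we show that no rule does better by more than a factor of $2$.

\begin{theorem}\label{thm:linear-low}
If $k/3<q\le k/2$, then every rule, randomized or not, has distortion at least $n-1$.
\end{theorem}

\begin{proof}
We may assume $n\ge3=L$. Take $|N_3|=1$ and $|N_1|,|N_2|\ge\lfloor(n-1)/2\rfloor$. If the rule misses $A_3$ with positive probability, its distortion is unbounded by Lemma~\ref{lem:star}(a). Otherwise it always misses $A_1$ or $A_2$, and Lemma~\ref{lem:star}(b) with $h=3$ gives distortion at least $1+2\lfloor(n-1)/2\rfloor\ge n-1$.
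\end{proof}

\section{Constant Distortion When $q>k/2$}

Now $L=2$, so any two agents overlap and Lemma~\ref{lem:key}(b) always applies. It only remains to pick an agent $j$ and return a committee containing $T_j$. \emph{Random dictatorship} picks $j$ uniformly at random. Algorithm~\ref{alg:veto} lets each agent in turn strike out one agent, and picks the last one to be struck.

\begin{algorithm}[ht]
$R\leftarrow N$\;
\For{$i=1,\dots,n$}{
  $\pi(i)\leftarrow\worst_i(R)$, and remove $\pi(i)$ from $R$\;
}
Return any committee $W\supseteq T_{\pi(n)}$\;
\caption{\textsc{PluralityVeto} on the sets $T_j$}\label{alg:veto}
\end{algorithm}

\begin{theorem}\label{thm:const-up}
If $q>k/2$, then Algorithm~\ref{alg:veto} has distortion at most $3$, and random dictatorship has distortion at most $3-2/n$.
\end{theorem}

\begin{proof}
Agent $\pi(n)$ is still in $R$ at the turn of every agent $i$. Hence
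\[
c_i(W)\le c_i(T_{\pi(n)})\le c_i(T_{\pi(i)})\le r_i+2r_{\pi(i)} .
\]
Since $\pi$ is a permutation of $N$, summing over $i$ gives $\SC(W)\le3\cdot\SC(O)$.

If $j$ is the dictator, the social cost is at most $r_j+\sum_{i\ne j}(r_i+2r_j)=\SC(O)+2(n-1)r_j$. The second bound follows from $\E[r_j]=\SC(O)/n$.
\end{proof}

\begin{theorem}\label{thm:const-low}
If $q>k/2$ and $n$ is even, then every deterministic rule has distortion at least $3$, and every randomized rule has distortion at least $2$.
\end{theorem}

\begin{proof}
Take $|N_1|=|N_2|=n/2$. The rule misses one of the two blocks with probability $p\ge1/2$, and we can take $p=1$ if it is deterministic. Lemma~\ref{lem:star}(b), with $h$ the index of the other block, gives distortion at least $1+2p$.
\end{proof}

This completes the proof of the trichotomy.

\section{Extensions and Open Problems}

The lower bounds of \citet{CSV22} hold on the real line, and ours can be placed there too, by fixing the arbitrary parts of the rankings. For $L=2$, the star is a segment. For $L=3$, let $N_3$ rank $A_3\succ A_2\succ A_1$. The pseudometric of Lemma~\ref{lem:star}(a) then occupies only two points, and part (b) with $h=3$ is realized by putting the three blocks at $0,2,4$ and the three groups at $0,2,3$. For $L\ge4$, put $N_g$ and $A_g$ at $0,1,3,4$ for $g=1,2,3,4$, and at $3^g$ for $g\ge5$, and let the agents rank by distance. Moving the occupants of $0$ to $1$, or those of $4$ to $3$, creates ties but reverses no preference, which gives part (a).

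One rule can serve both bounded regimes. Run \textsc{PolarOpposites} from the agent $a=\pi(n)$ found by Algorithm~\ref{alg:veto}, and seat $T_a$ first and then as much of $T_b$ as fits. This gives $2n-3$ for $k/3<q\le k/2$, and $3$ for $q>k/2$.

The main question left open is the leading constant in the middle regime, which we have placed between $1$ and $2$. It equals $1$ on the line when $k=2$ and $q=1$ \citep{FGP24}. Since Theorem~\ref{thm:linear-up} is tight, an improvement in general metrics must go beyond \textsc{PolarOpposites} with an arbitrary first agent.

\end{document}
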